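\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Minimal model theory for log surfaces]
{A short proof of the minimal model theorem for log surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14J10.}
\keywords{log surface, minimal model program, abundance theorem}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{sa}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We reprove Fujino's theorem on the minimal model program and abundance
for $\Q$-factorial log surfaces and log canonical surfaces with real
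boundaries. Abundance is obtained first, from duality, Riemann--Roch,
and the classical theory of smooth surfaces. The minimal model program
is then a consequence. No vanishing theorem other than Serre's is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

We give a short proof of the main theorem of \cite{F12}. That theorem
extends the work of Fujita \cite{Ft} on smooth surfaces with boundary
and that of Koll\'ar and Kov\'acs \cite{KK} on log canonical surfaces.
By a {\em boundary} we mean an $\R$-divisor with coefficients in $[0,1]$.

\begin{thm}[{\cite[Theorem 1.1]{F12}}]\label{main}
Let $\Delta$ be a boundary on a normal complex projective surface $X$.
Suppose that
\begin{itemize}
\item[(A)] $X$ is $\Q$-factorial, or
\item[(B)] $(X,\Delta)$ is log canonical.
\end{itemize}
Then the $(K_X+\Delta)$-minimal model program runs and terminates,
whichever negative extremal ray is chosen at each stage. It consists of
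birational extremal contractions
$$
(X,\Delta)=(X_0,\Delta_0)\to (X_1,\Delta_1)\to\cdots\to
(X_k,\Delta_k)=(X^*,\Delta^*),
$$
where $\Delta_i$ is the push-forward of $\Delta$, and it ends as follows.
\begin{itemize}
\item[(1)] If $K_X+\Delta$ is pseudo-effective, then
$K_{X^*}+\Delta^*$ is semi-ample.
\item[(2)] Otherwise there is a contraction $g:X^*\to W$ with
$\dim W<2$ and $\rho(X^*/W)=1$ for which $-(K_{X^*}+\Delta^*)$ is
$g$-ample.
\end{itemize}
All the $X_i$ are $\Q$-factorial in {\em Case (A)}, and all the
$(X_i,\Delta_i)$ are log canonical in {\em Case (B)}. In either case, if
the singularities of $X$ are rational, then so are those of every $X_i$.
\end{thm}

Tanaka \cite{T} proved the theorem in positive characteristic and
simplified part of the argument; see also \cite{FT}. The two cases were
unified in \cite{F21}. Recently, Enokizono and Moriyama \cite{EM} proved
abundance without assuming (A) or (B), building on \cite{Ft} and
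\cite{T}. Our aim is simplicity rather than generality. The next four
paragraphs compare our proof with these works and record what we borrow.

\begin{sa}[Cone and contraction theorem]
The proofs in \cite{F12} and \cite{T} start from a cone theorem for
singular pairs, which \cite{F12} takes from \cite{F11}. We reverse the
order. Abundance contracts every negative ray that is cut out by a nef
divisor, and convexity shows that there are no other negative extremal
rays. Abundance also shows that log canonicity is preserved, with no
classification of singularities. This last idea is from
\cite[Lemma 4.3]{F21}.
\end{sa}

\begin{sa}[Vanishing theorems]
When $K_X+\Delta$ is big, \cite{F12} and \cite{EM} use Kodaira type
vanishing theorems and an induction on the base locus, and \cite{T} uses
Keel's theorem. We keep the first reduction of \cite{F12} and \cite{T},
in the form given in \cite[Section 3]{FT}. After it, the classical proof
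of Castelnuovo's criterion \cite[Chapter V, Theorem 5.7]{H} is enough.
See \cite{A}, \cite{S}, and \cite[Section 2]{FT} for related contraction
criteria.
\end{sa}

\begin{sa}[Non-vanishing and Kodaira dimension zero]
The earlier proofs establish a non-vanishing theorem by means of
\cite[(2.2)]{Ft}, and then study the case $\kappa=0$ on a smooth model.
For this, \cite{F12} needs \cite[\S 5]{Ft} and a classification theorem
of Sakai. We use none of these results. Our main observation is that one
should stay on the singular surface, where the relevant curves are
irreducible and pairwise disjoint. There a single inequality
(Lemma \ref{count}) produces the sections. It is Mumford's count for
curves of canonical type (see \cite{M}, and compare \cite[\S 5]{Ft} and
\cite[Theorem 2.1]{To}). We apply it to the first thickening $kC$ of a
curve with $H^1(\cO_{kC})\ne0$, or to two elliptic curves on an \'etale
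cover. The choice of $k$ resembles that of a minimally elliptic cycle in
\cite{Lau}.
\end{sa}

\begin{sa}[$\R$-divisors]
We allow real coefficients from the start. Shokurov's polytopes, which
are used in \cite{F12} and \cite{EM}, are not needed.
\end{sa}

Like the earlier proofs, ours relies on the Enriques classification of
smooth surfaces. We also use Mori's description of the extremal rays of
a smooth surface. Both results concern surfaces without boundary and are
stated in \ref{smooth}.

Section \ref{sec2} fixes the notation and proves three lemmas.
Section \ref{sec3} contains Castelnuovo's argument. We prove abundance
in Section \ref{sec4} and deduce Theorem \ref{main} in
Section \ref{sec5}. The ground field is always $\mathbb C$.

\section{Preliminaries}\label{sec2}

A {\em surface} is normal and projective, and a {\em curve} is reduced
and irreducible. A {\em contraction} is a morphism $\varphi:X\to W$ of
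normal projective varieties with $\varphi_*\cO_X=\cO_W$. We refer to
\cite{KM} and \cite{L} for standard facts such as the negativity lemma,
Kleiman's criterion, and Kodaira's lemma.

\begin{sa}[Semi-ample $\R$-divisors]\label{descent}
An $\R$-Cartier divisor $M$ is {\em semi-ample} if
$M\sim_\R\varphi^*A$ for a contraction $\varphi$ and an ample
$\R$-divisor $A$. Equivalently, $M$ is $\R$-linearly equivalent to a
non-negative combination of base point free Cartier divisors.

Let $f:Y\to X$ be a birational morphism of surfaces, and let $M$ be a
semi-ample divisor on $Y$ of degree zero on every $f$-exceptional curve.
Then $\varphi$ is constant on the fibers of $f$, so it factors through
$f$. Hence $f_*M$ is $\R$-Cartier and semi-ample.
\end{sa}

\begin{sa}[Intersection numbers]\label{hodge}
Let $C$ be a curve on a $\Q$-factorial surface $X$. For any other curve
$C'$ we have $C\cdot C'\geq0$, with equality only if
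$C\cap C'=\emptyset$. If $\delta$ is the coefficient of $C$ in a
boundary $\Delta$, then
\begin{equation}\label{basic}
(K_X+C)\cdot C=(K_X+\Delta)\cdot C+(1-\delta)C^2
-(\Delta-\delta C)\cdot C.
\end{equation}

Let $L\not\equiv0$ be nef with $L\cdot C=0$. By the Hodge index theorem,
either $C^2<0$, or $C^2=L^2=0$ and $C\equiv cL$ for some $c>0$.

If $C$ is numerically proportional to the fibers of a contraction onto
a curve, then $C$ is a rational multiple of a fiber. Indeed, $C$ lies in
a fiber and meets no other component of it, and the fiber is connected.
\end{sa}

\begin{sa}[Resolutions]\label{res}
Let $\Delta$ be a boundary on a surface $X$, and let $f:Y\to X$ be a
resolution. We write $\Delta_Y$ for the unique $\R$-divisor such that
$f_*\Delta_Y=\Delta$ and $K_Y+\Delta_Y$ has degree zero on every
$f$-exceptional curve. If $K_X+\Delta$ is $\R$-Cartier, then
$K_Y+\Delta_Y=f^*(K_X+\Delta)$. If $f$ is the minimal resolution, then
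$K_Y$ is $f$-nef, and so $\Delta_Y\geq0$ by the negativity lemma. The
pair $(X,\Delta)$ is {\em log canonical} if $K_X+\Delta$ is $\R$-Cartier
and the coefficients of $\Delta_Y$ are at most one for every $Y$.
\end{sa}

\begin{sa}[Riemann--Roch and duality]
For a Cartier divisor $D$ on a surface $X$, pulling back to a resolution
gives
\begin{equation}\label{rr}
\chi(\cO_X(D))=\chi(\cO_X)+\tfrac12D\cdot(D-K_X).
\end{equation}
For Weil divisors $D$ and $Z\geq0$, we put
$$
\cO_Z(D)=\cO_X(D)/\cO_X(D-Z).
$$
When $D$ is Cartier, this is the restriction of $\cO_X(D)$ to the
subscheme $Z$ defined by $\cO_X(-Z)$. A $\Q$-Cartier $\Q$-divisor $M$ is
{\em torsion on $Z$} if $\cO_Z(nM)\simeq\cO_Z$ for some $n>0$ such that
$nM$ is Cartier.

The surface $X$ is Cohen--Macaulay and $\cO_X(D)$ has depth two, so
$\mathcal Ext^1(\cO_X(D),\omega_X)=0$. Applying
$\mathcal Hom(-,\omega_X)$ to the sequence defining $\cO_Z(D)$, we find
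$\mathcal Ext^1(\cO_Z(D),\omega_X)\simeq\cO_Z(K_X+Z-D)$. Thus Serre
duality on $X$ gives
\begin{equation}\label{dual}
\begin{split}
H^2(\cO_X(D))^*&\simeq H^0(\cO_X(K_X-D)),\\
H^1(\cO_Z(D))^*&\simeq H^0(\cO_Z(K_X+Z-D)).
\end{split}
\end{equation}
\end{sa}

\begin{sa}[Smooth surfaces]\label{smooth}
We use two classical theorems on a smooth surface $Y$.

{\em Mori} (\cite[Theorems 1.24 and 1.28]{KM}). Every $z\in\NE(Y)$ with
$K_Y\cdot z<0$ can be written as $z'+a[\Gamma]$ with $z'\in\NE(Y)$ and
$a>0$, where $\Gamma$ is a $(-1)$-curve, a fiber of a $\PP^1$-bundle
structure on $Y$, or a line in $Y\simeq\PP^2$.

{\em Enriques} (\cite[Chapters III, VI, and VIII]{B}). Suppose that
$q=h^1(\cO_Y)>0$. If $\kappa(Y)=-\infty$, then $Y$ has a birational
morphism onto a $\PP^1$-bundle over a curve of genus $q$. If
$\kappa(Y)=0$, then $Y$ has a birational morphism onto a surface which
admits a finite \'etale cover by an abelian surface.
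\end{sa}

The first lemma takes the place of \cite[Lemma 5.2]{F12}.

\begin{lem}\label{three}
Let $f:Y\to X$ be the minimal resolution of a surface. Then one of the
following holds.
\begin{itemize}
\item[(I)] $H^1(\cO_X)=0$.
\item[(II)] $\kappa(Y)\geq0$ and $H^1(\cO_Y)\neq0$.
\item[(III)] There is a birational morphism $\mu:Y\to S$ onto a
$\PP^1$-bundle over a smooth curve $T$ of positive genus, and $Y\to T$
factors through a contraction $p:X\to T$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that (I) and (II) fail. By the Leray spectral sequence,
$0\ne H^1(\cO_X)\subset H^1(\cO_Y)$. So $\kappa(Y)=-\infty$, and
\ref{smooth} gives $Y\to S\to T$ with $H^1(\cO_Y)=H^1(\cO_T)$. Let
$\Gamma$ be the normalization of an $f$-exceptional curve. The map
$H^1(\cO_Y)\to H^1(\cO_\Gamma)$ kills $H^1(\cO_X)$. If $\Gamma$
dominated $T$, the trace would show that this map is injective. Hence
$Y\to T$ contracts every $f$-exceptional curve and factors through $X$.
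\end{proof}

The case $k=1$ of the next lemma is essentially in
\cite[Section 4]{F12} and \cite[Section 3]{T}.

\begin{lem}[Adjunction]\label{adj}
Let $C$ be a curve on a $\Q$-factorial surface $X$.
\begin{itemize}
\item[(1)] If $D$ is a Weil divisor with $(K_X+C-D)\cdot C<0$, then
$H^1(\cO_C(D))=0$.
\item[(2)] Let $k\geq1$ satisfy $H^1(\cO_{(k-1)C})=0$ and
$H^1(\cO_{kC})\neq0$. If $(K_X+kC)\cdot C=0$, then $K_X+kC$ is torsion
on $kC$ and $h^1(\cO_{kC})=1$.
\item[(3)] If $(K_X+C)\cdot C<0$, then $C\simeq\PP^1$. If
$(K_X+C)\cdot C=0$, then $K_X+C$ is torsion on $C$ and
$h^1(\cO_C)\leq1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G$ be a Weil divisor, and take $r>0$ such that $rG$ is Cartier. Let
$s$ be a global section of $\cO_{kC}(G)$ with nonzero image in
$\cO_C(G)$. Lift $s$ locally to sections $s_i$ of $\cO_X(G)$, viewed as
rational functions. Then
$$
s_i^r-s_j^r=(s_i-s_j)(s_i^{r-1}+\cdots+s_j^{r-1})\in\cO_X(rG-kC).
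$$
So the $s_i^r$ define a section $s^r$ of the line bundle
$\cO_{kC}(rG)$. Its restriction to $C$ is nonzero, because $C$ is not a
component of $\operatorname{div}(s_i)+G$. Hence $G\cdot C\geq0$, and if
$G\cdot C=0$, then $s^r$ vanishes nowhere.

Taking $k=1$ and $G=K_X+C-D$, we get (1) from \eqref{dual}.

For (2), take $G=K_X+kC$. By \eqref{dual}, the space
$H^0(\cO_{kC}(G))$ is dual to $H^1(\cO_{kC})\ne0$. The kernel of its map
to $H^0(\cO_C(G))$ is
$$
H^0(\cO_{(k-1)C}(G-C))\simeq H^1(\cO_{(k-1)C})^*=0.
$$
Thus $s^r$ trivializes $\cO_{kC}(rG)$ for every nonzero
$s\in H^0(\cO_{kC}(G))$. In particular, evaluation at a point of $C$
where $X$ is smooth embeds $H^0(\cO_{kC}(G))$ in $\mathbb C$. This
proves (2).

Finally, $H^1(\cO_C)=0$ means that $C\simeq\PP^1$, where line bundles of
degree zero are trivial. So (3) follows from (1) and (2).
\end{proof}

\begin{lem}[Mumford's count]\label{count}
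Let $P\not\equiv0$ be a nef $\Q$-Cartier $\Q$-divisor on a surface $X$
with $P^2=P\cdot K_X=0$. If $P$ is torsion on a Weil divisor $Z\geq0$,
then
$$
h^0(\cO_X(nP))\geq\chi(\cO_X)+h^1(\cO_Z)
$$
for all sufficiently large and divisible $n$. The case $Z=0$ is allowed.
\end{lem}

\begin{proof}
For $n\gg0$, the divisors $K_X+Z-nP$ and $K_X-nP$ have negative
intersection with an ample divisor. By \eqref{dual},
$H^2(\cO_X(nP-Z))=H^2(\cO_X(nP))=0$. Hence $H^1(\cO_X(nP))$ surjects
onto $H^1(\cO_Z(nP))\simeq H^1(\cO_Z)$, and \eqref{rr} reads
$h^0(\cO_X(nP))=\chi(\cO_X)+h^1(\cO_X(nP))$.
\end{proof}

\section{Castelnuovo's criterion for $\Q$-factorial surfaces}\label{sec3}

The following theorem gives both the birational contractions of
Case (A) and the big case of abundance.

\begin{thm}[Semi-ampleness]\label{cast}
Let $X$ be a $\Q$-factorial surface. Let $N=\sum C_i$ be a sum, possibly
empty, of pairwise disjoint curves with $C_i^2<0$ and
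$(K_X+C_i)\cdot C_i\leq0$. Let $M$ be a $\Q$-divisor which is torsion on
$N$. If $M-\varepsilon N$ is ample for some rational $\varepsilon>0$,
then $M$ is semi-ample.
\end{thm}

\begin{proof}
Take $m$ large and divisible, and put $l=m\varepsilon$. Then $mM$ is
Cartier and trivial on $N$, the divisor $mM-lN$ is very ample, and
$H^1(\cO_X(mM-lN))=0$ by Serre vanishing. For $j\geq1$ we have
$$
(K_X+C_i-(mM-jN))\cdot C_i=(K_X+C_i)\cdot C_i+jC_i^2<0.
$$
So $H^1(\cO_N(mM-jN))=0$ by Lemma \ref{adj} (1), and
$$
H^1(\cO_X(mM-(j+1)N))\to H^1(\cO_X(mM-jN))
$$
is surjective. Descending from $j=l$, we get $H^1(\cO_X(mM-N))=0$. A
nowhere vanishing section of $\cO_N(mM)$ therefore lifts to $X$, and
$|mM|$ has no base point on $N$. It has none outside $N$ since $mM-lN$
is very ample.
\end{proof}

\begin{cor}\label{contr}
Let $C$ be a curve on a $\Q$-factorial surface $X$ with $C^2<0$ and
$(K_X+C)\cdot C<0$. Then there is a birational contraction
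$\varphi:X\to X'$ whose exceptional locus is $C$, and $X'$ is
$\Q$-factorial. If $X$ has only rational singularities, so does $X'$.
\end{cor}

\begin{proof}
By Lemma \ref{adj} (3), $C\simeq\PP^1$. So every $\Q$-divisor of degree
zero on $C$ is torsion on $C$. Let $H$ be an ample Cartier divisor, and
put $M=H+aC$, where $a>0$ is determined by $M\cdot C=0$. By
Theorem \ref{cast}, $M$ is semi-ample. It is positive on all other
curves, so it defines the required contraction $\varphi$.

Given a Weil divisor $D'$ on $X'$, take the $\Q$-divisor $D$ with
$\varphi_*D=D'$ and $D\cdot C=0$. For $n\gg0$, the divisor
$(D+nM)-naC=D+nH$ is ample, so $D+nM$ is semi-ample by
Theorem \ref{cast}. By \ref{descent},
$D'=\varphi_*(D+nM)-n\varphi_*M$ is $\R$-Cartier. Having rational
coefficients, it is $\Q$-Cartier.

Lemma \ref{adj} (1) gives $H^1(\cO_C(-jC))=0$ for all $j\geq0$. Hence
$H^1(\cO_{kC})=0$ for all $k$, and $R^1\varphi_*\cO_X=0$ by the theorem
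on formal functions. The last assertion now follows from the Leray
spectral sequence.
\end{proof}

\section{Abundance theorem for log surfaces}\label{sec4}

This section contains the main part of the proof.

\begin{thm}[Abundance theorem]\label{abundance}
Let $\Delta$ be a boundary on a $\Q$-factorial surface $X$. If
$L=K_X+\Delta$ is nef, then it is semi-ample.
\end{thm}

\begin{proof}
We call a curve $C$ {\em null} if $L\cdot C=0$. Steps \ref{s0} to
\ref{s4} treat the case $L\not\equiv0$, and Step \ref{s5} the case
$L\equiv0$. Throughout, $f:Y\to X$ denotes the minimal resolution.

\setcounter{step}{-1}
\begin{step}[Null curves with $C^2<0$]\label{s0}
Let $C$ be null with $C^2<0$. By \eqref{basic}, $(K_X+C)\cdot C\leq0$.
If the inequality is strict, we contract $C$ by Corollary \ref{contr}.
Then $L=\varphi^*(K_{X'}+\varphi_*\Delta)$, because the difference is a
multiple of $C$ of degree zero on $C$. So we may replace $X$ by $X'$.
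The Picard number drops, and the process stops.

We may thus assume that $(K_X+C)\cdot C=0$ for every null curve with
$C^2<0$. By \eqref{basic}, each such $C$ has coefficient one in $\Delta$
and is disjoint from $\Supp(\Delta-C)$. Let $N$ be the sum of these
curves.
\end{step}

\begin{step}[The case $L^2>0$]\label{s1}
By \ref{hodge}, the null curves are exactly the components of $N$. By
Kodaira's lemma, $L\sim_\R A+G$ with $A$ ample and $G\geq0$. Let
$\varepsilon>0$ be small and rational. Then $A-\varepsilon N$ is ample.
Moreover, $L-\varepsilon N$ is positive on each component $\Gamma$ of
$G$, since either $L\cdot\Gamma>0$, or $L\cdot\Gamma=0$ and
$N\cdot\Gamma=\Gamma^2<0$. It follows that $L-\varepsilon N-\eta A$ is
nef for small $\eta>0$. Hence $L-\varepsilon N$ is ample.

Write $\Delta-N$ as a convex combination of $\Q$-divisors $B_j$ with the
same support, so close to $\Delta-N$ that $M_j-\varepsilon N$ is ample
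for $M_j=K_X+N+B_j$. Near a component $C$ of $N$ we have $M_j=K_X+C$.
So $M_j$ is torsion on $N$ by Lemma \ref{adj} (3), and is semi-ample by
Theorem \ref{cast}. As a convex combination of the $M_j$, the divisor
$L$ is semi-ample.
\end{step}

\begin{step}[The case $L^2=0$, $L\cdot\Delta>0$]\label{s2}
The nef divisor $M=f^*L$ satisfies $M^2=0$ and
$K_Y\cdot M=-L\cdot\Delta<0$. By \ref{descent}, it suffices to show that
any nef $\R$-divisor $M$ on a smooth surface $Y$ with $M^2=0$ and
$K_Y\cdot M<0$ is semi-ample.

Write $[M]=z'+a[\Gamma]$ as in \ref{smooth}. From $M^2=0$ we get
$M\cdot\Gamma=0$. Since $M\not\equiv0$, we have $Y\not\simeq\PP^2$. If
$\Gamma$ is a $(-1)$-curve, then $M$ is the pull-back of a divisor with
the same properties on the blow-down, and we use induction on $\rho(Y)$.
If $\Gamma$ is a fiber of a $\PP^1$-bundle, then $M$ is $\R$-linearly
equivalent to the pull-back of an $\R$-divisor on the base. That divisor
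has positive degree because $M$ is nef and $M\not\equiv0$.
\end{step}

\begin{step}[The case $L^2=L\cdot\Delta=0$, $L\not\equiv0$]\label{s3}
Here $K_X\cdot L=0$, and every component of $\Delta$ is null. We call a
null curve $C$ {\em isotropic} if it is not in $N$. By \ref{hodge}, such
a curve is numerically a positive multiple of $L$. So $C^2=K_X\cdot C=0$,
and $C$ meets no other null curve. Together with Step \ref{s0}, this
shows that
\begin{equation}\label{null}
\text{the null curves are pairwise disjoint and satisfy }
(K_X+C)\cdot C=0.
\end{equation}
We put
$$
P=K_X+\lceil\Delta\rceil.
$$
The effective divisor $P-L$ is supported on isotropic curves. Hence the
Weil divisor $P$ is numerically a positive multiple of $L$. In
particular, $P\not\equiv0$ is nef and $P^2=P\cdot K_X=0$.

Any effective $\Q$-divisor $D\sim_\Q P$ is nonzero and supported on
isotropic curves. Indeed, its components are null since $L\cdot D=0$.
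If $C$ is one of them, with coefficient $d$, then
$dC^2=D\cdot C=0$ by \eqref{null}.

We claim that $L$ is semi-ample if $\kappa(X,P)\geq1$. In that case some
$|nP|$ has two distinct members $D_1$ and $D_2$. By \eqref{null}, the
zeros and poles of a rational function with divisor $D_1-D_2$ are
disjoint. So this function is a morphism $X\to\PP^1$. Its Stein
factorization $h:X\to W$ has fibers numerically proportional to $L$. By
\ref{hodge}, every isotropic curve is a multiple of a fiber of $h$.
Therefore
$$
L\sim_\R\tfrac1nD_1-(P-L)=h^*A
$$
for some $\R$-divisor $A$ on $W$. Since $L$ is nef and $L\not\equiv0$,
we have $\deg A>0$. This proves the claim.
\end{step}

\begin{step}[Proof that $\kappa(X,P)\geq1$]\label{s4}
We keep the assumptions of Step \ref{s3} and go through the cases of
Lemma \ref{three}. Recall that the Iitaka dimension is invariant under
pull-back by a surjective morphism of normal projective varieties.

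\smallskip
{\em Case} (I). Here $\chi(\cO_X)\geq1$. Lemma \ref{count} with $Z=0$
gives an effective $\Q$-divisor $D\sim_\Q P$. Let $C$ be a component of
$D$, with coefficient $d>0$ in $D$ and $e\in\{0,1\}$ in
$\lceil\Delta\rceil$. Take $r>0$ such that $rC$ is Cartier. As $C$ is
isotropic, \eqref{rr} gives
$$
\chi(\cO_{rC})=\chi(\cO_X)-\chi(\cO_X(-rC))=0,
$$
and so $H^1(\cO_{rC})\ne0$. Let $k\geq1$ be the least integer with
$H^1(\cO_{kC})\neq0$. By Lemma \ref{adj} (2), $K_X+kC$ is torsion on
$kC$. By \eqref{null}, we have $K_X+eC=P\sim_\Q dC$ on a neighborhood of
$C$. On this neighborhood,
$$
K_X+kC\sim_\Q\frac{d+k-e}{d}\,P.
$$
Since $e\leq1\leq k$, the factor is positive. Thus $P$ is torsion on
$kC$, and Lemma \ref{count} with $Z=kC$ gives $h^0(\cO_X(nP))\geq2$.

\smallskip
{\em Case} (II) (cf.~\cite[(5.7)]{Ft}). By \ref{res}, $f^*P=K_Y+B$ with
$B\geq0$. So we may assume that $\kappa(Y)=0$. Let $\mu:Y\to S$ be the
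birational morphism given by \ref{smooth}. Then $K_Y\sim_\Q E$, where
$E$ is effective and its support is the whole exceptional locus of
$\mu$. The divisor $E+B$ is nef and nonzero, so it is not
$\mu$-exceptional. Hence $E+B\geq\varepsilon\mu^*\Gamma$ for some curve
$\Gamma\subset S$ and some $\varepsilon>0$. On an abelian surface, twice
an effective divisor is base point free by the theorem of the square.
Pulling $\Gamma$ back to the abelian cover of $S$, we obtain
$\kappa(X,P)\geq\kappa(S,\Gamma)\geq1$.

\smallskip
{\em Case} (III). A general fiber $F$ of $p$ has $K_X\cdot F=-2$, so
$\Delta\cdot F\geq2$. Let $Z$ be the reduced sum of the components of
$\Delta$ which dominate $T$. Since $\Delta$ is a boundary,
$Z\cdot F\geq2$. Near a component $C$ of $Z$ we have $P=K_X+C$. By
\eqref{null} and Lemma \ref{adj} (3), $P$ is torsion on $Z$ and
$h^1(\cO_C)\leq1$. As $T$ has positive genus, $C$ and $T$ must be smooth
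elliptic curves. Thus $Z\to T$ is \'etale of degree at least two.

Fix a component $C$ of $Z$, and consider the \'etale cover
$$
\pi:V=X\times_TC\to X.
$$
It is connected because $p$ has connected fibers. The divisor
$\pi^*Z=Z\times_TC$ is \'etale of degree at least two over $C$ and has a
section. So it is a disjoint union of at least two elliptic curves, and
$h^1(\cO_{\pi^*Z})\geq2$. The resolution $Y\times_TC$ of $V$ is ruled
over $C$, so $h^1(\cO_V)\leq1$ and $\chi(\cO_V)\geq0$. Since
$K_V=\pi^*K_X$, Lemma \ref{count} applies to $\pi^*P$ and $\pi^*Z$. It
gives $\kappa(X,P)=\kappa(V,\pi^*P)\geq1$.
\end{step}

The theorem is now proved for all pairs with $K_X+\Delta\not\equiv0$.

\begin{step}[The case $L\equiv0$]\label{s5}
We have to show that $L\sim_\R0$. In Case (I), $\Pic^0(X)=0$, so
numerically trivial line bundles are torsion. This suffices, because $L$
is a real combination of numerically trivial Cartier divisors. In
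Case (II), $L=f_*K_Y+\Delta$ is $\R$-linearly equivalent to an effective
divisor, which must be zero.

We turn to Case (III). Let $\Delta^h$ be the part of $\Delta$ which
dominates $T$. It is nonzero, since $\Delta\cdot F=2$ for a general
fiber $F$ of $p$. By \ref{res} and Lemma \ref{three},
$f^*L=K_Y+f^*\Delta^h+\Theta$, where $\Theta$ is effective and
contained in fibers over $T$. Hence
$$
-K_S\equiv\mu_*f^*\Delta^h+\mu_*\Theta,
$$
and $\mu_*\Theta$ is nef. If every component of $\Delta^h$ had positive
self-intersection, then $\Delta^h$ would be nef and big, and so would
$-K_S$. But $K_S^2=8(1-g(T))\leq0$. Therefore $C^2\leq0$ for some
component $C$ of $\Delta^h$. Let $\delta$ be its coefficient.

Since $C\not\simeq\PP^1$, Lemma \ref{adj} (3) gives
$(K_X+C)\cdot C\geq0$. By \eqref{basic},
$$
(K_X+C)\cdot C=(1-\delta)C^2=(\Delta-\delta C)\cdot C=0.
$$
By Lemma \ref{adj} (3) again, $C$ is a smooth elliptic curve and $K_X+C$
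is torsion on $C$. Near $C$ we have $L=(K_X+C)-(1-\delta)C$. If
$\delta<1$, then $C^2=0$ and
$$
K_X+\Delta+(1-\delta)C\equiv(1-\delta)C
$$
is nef and not numerically trivial. As $\Delta+(1-\delta)C$ is a
boundary, this divisor is semi-ample by the previous steps. It defines a
contraction onto a curve, and $C$ is a rational multiple of a fiber by
\ref{hodge}. So $C$ is torsion on $C$. We conclude that
$L|_C\sim_\R0$, whether $\delta=1$ or $\delta<1$.

Since $Y$ is a blow-up of a $\PP^1$-bundle over $T$, the numerically
trivial divisor $f^*L$ is $\R$-linearly equivalent to a pull-back from
$T$. Thus $L\sim_\R p^*A$ for some $\R$-divisor $A$. Restricting to $C$
and pushing forward to $T$, we get $\deg(p|_C)A\sim_\R0$
(cf.~\cite[(2.3)]{Ft}). Hence $L\sim_\R0$.
\end{step}
All cases have been covered.
\end{proof}

We will apply the theorem in the following form
(cf.~\cite[Theorem 8.3]{F12}).

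\begin{cor}\label{bpf}
Let $(X,\Delta)$ be as in {\em Theorem \ref{main}}, and let $H$ be a
semi-ample $\R$-divisor, possibly zero. If $K_X+\Delta+H$ is nef, then
it is semi-ample.
\end{cor}

\begin{proof}
In Case (B), $\Delta_Y$ is a boundary on the minimal resolution $Y$. By
\ref{descent}, it is therefore enough to treat Case (A). Taking many
general members of base point free linear systems, with small
coefficients, we find $H'\sim_\R H$ such that $\Delta+H'$ is a boundary.
Now apply Theorem \ref{abundance} to $(X,\Delta+H')$.
\end{proof}

\section{Minimal model program for log surfaces}\label{sec5}

It remains to derive the minimal model program from
Corollary \ref{bpf}. A point $z$ of a compact convex set
$\Sigma\subset\R^n$ is {\em exposed} if some affine function is zero at
$z$ and positive on $\Sigma\setminus\{z\}$. Straszewicz's theorem
\cite[Theorem 18.6]{R} says that every extreme point of $\Sigma$ is a
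limit of exposed points.

\begin{thm}[Contraction theorem]\label{ray}
Let $(X,\Delta)$ be as in {\em Theorem \ref{main}}, put $L=K_X+\Delta$,
and let $R$ be an $L$-negative extremal ray of $\NE(X)$. Then there is a
contraction $\varphi:X\to W$ which contracts exactly the curves with
class in $R$. Moreover, $\rho(X/W)=1$ and $-L$ is $\varphi$-ample.
\end{thm}

\begin{proof}
Fix an ample Cartier divisor $H$. The set
$$
\Sigma=\{z\in\NE(X)\mid H\cdot z=1\}
$$
is compact and convex, and $R$ is spanned by an extreme point $z$ of
$\Sigma$.

Suppose first that $z$ is exposed. Then some nef $\R$-Cartier divisor
$M$ vanishes at $z$ and nowhere else on $\Sigma$. For $a\gg0$, the
divisor $aM-L$ is positive on $\Sigma$, hence ample by Kleiman's
criterion. By Corollary \ref{bpf}, $aM=L+(aM-L)$ is semi-ample. Its
contraction $\varphi$ contracts exactly the curves with class in $R$.
There is such a curve $C$, because $M$ is not ample. So $\rho(X/W)=1$.
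Since $aM-L$ is ample, $-L$ is $\varphi$-ample.

This settles the case $\rho(X)=1$, where $\Sigma$ is a point. Assume
that $\rho(X)>1$. Then $M\not\equiv0$ above, so the strict transform
$C'$ of $C$ on the minimal resolution $Y$ satisfies $C'^2\leq0$ by the
Hodge index theorem. The coefficient of $C'$ in $\Delta_Y\geq0$ is at
most one. This gives the usual length estimate
$$
L\cdot C=(K_Y+\Delta_Y)\cdot C'\geq(K_Y+C')\cdot C'\geq-2.
$$

In general, $z$ is a limit of exposed points $z_i$, and we may assume
that $L\cdot z_i\leq-\eta$ for a fixed $\eta>0$. We have just found
curves $C_i$ with $[C_i]=(H\cdot C_i)z_i$ and $L\cdot C_i\geq-2$. Hence
$H\cdot C_i\leq2/\eta$. The classes $[C_i]$ are thus lattice points in a
bounded set, and the $z_i$ take only finitely many values. So $z=z_i$
for some $i$, and $z$ is exposed.
\end{proof}

\begin{lem}[{cf.~\cite[Lemma 4.3]{F21}}]\label{lc}
Let $(X,\Delta)$ be log canonical, and let $\varphi:X\to X'$ be a
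birational contraction such that $-(K_X+\Delta)$ is $\varphi$-ample.
Then $(X',\Delta')$ is log canonical, where $\Delta'=\varphi_*\Delta$.
\end{lem}

\begin{proof}
We use the notation of \ref{res}. On any resolution $Y$ of $X$, the
divisor $\Delta'_Y-\Delta_Y$ is exceptional and nef over $X'$. By the
negativity lemma, $\Delta'_Y\leq\Delta_Y$. Every resolution $Y'$ of $X'$
is dominated by such a $Y$, and $\Delta'_{Y'}$ is the push-forward of
$\Delta'_Y$. So the coefficients of $\Delta'_{Y'}$ are at most one.

It remains to see that $K_{X'}+\Delta'$ is $\R$-Cartier. Let
$f:Y'\to X'$ be the minimal resolution, so that $\Delta'_{Y'}$ is a
boundary. Let $A$ be an ample Cartier divisor on $X'$, and put
$$
M_n=K_{Y'}+\Delta'_{Y'}+nf^*A.
$$
As $f^*A$ is big, some $M_n$ is $\R$-linearly equivalent to an effective
divisor. It is then negative on only finitely many curves, none of which
is $f$-exceptional. After increasing $n$, it is nef, and hence
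semi-ample by Corollary \ref{bpf}. By \ref{descent},
$f_*M_n=K_{X'}+\Delta'+nA$ is $\R$-Cartier.
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{main}}]
If $L=K_X+\Delta$ is nef, it is semi-ample by Corollary \ref{bpf}, and
we stop. Otherwise $L$ is negative on some extremal ray of $\NE(X)$,
since this cone is spanned by its extremal rays. Choose any such ray
$R$, and let $\varphi:X\to W$ be given by Theorem \ref{ray}. If
$\dim W<2$, we have a contraction as in (2), and we stop. Otherwise
$\varphi$ is birational, and we put $(X_1,\Delta_1)=(W,\varphi_*\Delta)$.

In Case (B), $(X_1,\Delta_1)$ is log canonical by Lemma \ref{lc}. In
Case (A), let $C$ be a contracted curve. Then $C^2<0$ by \ref{hodge},
and $(K_X+C)\cdot C<0$ by \eqref{basic}. No other curve has class in
$R$, since all other curves meet $C$ non-negatively. So $\varphi$ is the
contraction of Corollary \ref{contr}, and $X_1$ is $\Q$-factorial. If
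$X$ has only rational singularities, then it is $\Q$-factorial
(\cite[Proposition 17.1]{Li}). Hence Corollary \ref{contr} applies in
Case (B) as well, and $X_1$ has only rational singularities.

We repeat the argument with $(X_1,\Delta_1)$. The Picard number drops
each time, so we reach a birational morphism $\psi:X\to X^*$ such that
either $L^*=K_{X^*}+\Delta^*$ is semi-ample or there is a contraction
$g$ as in (2). By the negativity lemma, applied at each step,
$$
L=\psi^*L^*+E
$$
with $E$ effective and $\psi$-exceptional. If $L^*$ is semi-ample, then
$L$ is pseudo-effective. In the other case, let $F$ be a fiber of $g$ if
the base is a curve, and an ample divisor on $X^*$ if the base is a
point. Then $\psi^*F$ is nef and $L\cdot\psi^*F=L^*\cdot F<0$, so $L$ is
not pseudo-effective. This proves (1) and (2).
\end{proof}

\end{document}
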